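# Bruhat polytopes and truncated interval-firing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin, Hopkins, McConville and Postnikov conjectured that the number of weights which truncated interval-firing carries to a given stable weight is a polynomial in the firing parameters with nonnegative integer coefficients.

We prove this conjecture for all root systems, by reading weights as alcoves and interpreting every coefficient in terms of convex hulls of Bruhat intervals. We also show that a closed formula considered by Hopkins and Postnikov holds exactly in types $A$ and $B$.

## Introduction

The subject of this paper is a conjecture from [GHMP], which connects chip-firing, the geometry of root systems and the enumeration of lattice points in polytopes.

Let $\Delta$ be an irreducible root system with weight lattice $P$ and root lattice $Q$ (further notation is listed after this introduction). Let $\mathbf k:\alpha\mapsto k_\alpha$ be a $W$-invariant function from $\Delta$ to $\mathbb N=\{0,1,\dots\}$. When there are two root lengths we write $k_s,k_l$ for its values on short and long roots, and we call $\mathbf k$ *good* unless $k_s=0<k_l$. In the simply laced case every $\mathbf k$ is good. *Truncated interval-firing* is the game on $P$ whose moves are
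$$\mu\longrightarrow\mu+\alpha\qquad\text{for }\alpha\in\Delta^+\text{ such that }-k_\alpha\le(\mu,\alpha^\vee)\le k_\alpha-1 .$$
The *symmetric* version also allows $(\mu,\alpha^\vee)=-k_\alpha-1$. Both games grew out of the labeled chip-firing of [HMP].

Galashin, Hopkins, McConville and Postnikov proved that, for good $\mathbf k$, the truncated game ends at a weight which depends only on the starting point. The possible final weights are the points
$$\eta_{\mathbf k}(\lambda)=\lambda+v_\lambda(\rho_{\mathbf k}),\qquad\lambda\in P,$$
where $v_\lambda$ is the shortest element of $W$ such that $v_\lambda^{-1}\lambda$ is dominant. Let $L_\lambda(\mathbf k)$ be the number of weights from which the game ends at $\eta_{\mathbf k}(\lambda)$. They showed that $L_\lambda$ is a polynomial when $\Delta$ is simply laced. They conjectured that, in all types, $L_\lambda$ and its symmetric analogue are polynomials with nonnegative integer coefficients.

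Hopkins and Postnikov [HP] proved the symmetric half of the conjecture. For the truncated half they considered a closed formula, found that it fails in some small ranks, and left open whether it holds in types $A$ and $B$. We know of no earlier proof of positivity for $L_\lambda$, nor of polynomiality for all root systems with two root lengths. Here we prove both, and we determine when the closed formula is valid.

Our reading of weights as alcoves parallels the device used by Cellini, Möseneder Frajria and Papi in [CMP], after [Ko] and [CP], to parametrize $ad$-nilpotent ideals. A lattice point $z$ is replaced by the alcove $z+C_1$ and by the element $v_z$ which makes this alcove dominant. The classes modulo the root lattice are then handled by the stabilizer of $C_1$, a copy of the center. In [CMP] this is applied to the lattice points of one simplex. We work with the dual root system and with all weights. There are three parts.

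In the first section we attach to $\lambda\in P$ the convex hull $\mathcal B_\lambda$ of its lower Bruhat interval, and we write $\mu\preceq\lambda$ when $\mu\in\mathcal B_\lambda\cap(\lambda+Q)$. The main point is that this relation can be tested in a single chamber, the one containing the alcove $\mu-C_1$. Polytopes of this kind are familiar from the study of the affine Grassmannian and of Demazure modules [Ka], [BJK]. Chamber-by-chamber criteria for the affine Bruhat order appear in [Sc].

In the second section we describe the outcome of the game without playing it. Let $\mathcal Z_{\mathbf k}$ be the convex hull of $W\rho_{\mathbf k}$. The game started at $\mu$ ends at $\eta_{\mathbf k}(\lambda)$, where $\lambda$ is the least weight in $\mu-\rho_{\mathbf k}+Q$ with $\mu\in\mathcal B_\lambda+\mathcal Z_{\mathbf k}$. The key step is modeled on the permutohedron non-escaping lemma of [GHMP]. We deduce that, for a subspace $U$ spanned by roots, there is a least $\lambda\in\nu+Q$ such that $\mathcal B_\lambda$ meets $\nu+U$. Combined with a counting formula of [HP], this gives
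$$L_\lambda(\mathbf k)=\sum_X n_\lambda(U_X)\,\mathrm{vol}(X)\prod_{\alpha\in X}k_\alpha .$$
Here $X$ runs over the linearly independent subsets of $\Delta^+$, and $n_\lambda(U)$ is the number of affine subspaces $\nu+U$, $\nu\in\lambda+Q$, which meet $\mathcal B_\lambda$ but no $\mathcal B_\mu$ with $\mu\prec\lambda$. This is Theorem 2.6, and it completes the proof of the conjecture.

The third section treats the action of the center and the closed formula of [HP]. We prove that this formula is valid for all weights if and only if $\Delta$ has type $A$ or $B$.

## Notation

| Symbol | Meaning |
|---|---|
| $V$, $(\ ,\ )$ | Euclidean space spanned by $\Delta$, of dimension $n$ |
| $\Delta^+$, $\Pi=\{\alpha_1,\dots,\alpha_n\}$ | positive roots and simple roots, numbered as in [Bou] |
| $\beta^\vee=2\beta/(\beta,\beta)$ | coroot, also regarded as a linear function on $V$ |
| $\varepsilon(\beta)$ | $0$ if $\beta\in\Delta^+$, and $1$ if $\beta\in-\Delta^+$ |
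| $\omega_i^\vee$ | fundamental coweights, $(\alpha_j,\omega_i^\vee)=\delta_{ij}$ |
| $W$, $C_\infty$ | Weyl group and open fundamental chamber |
| $\Xi=\bigcup_iW\omega_i^\vee$ | generators of the rays of the chambers |
| $C_1$ | the alcove $\{x\mid 0<(x,\alpha^\vee)<1\ \forall\,\alpha\in\Delta^+\}$ |
| $\mathcal M=P\cap\overline C_1$ | zero and the minuscule fundamental weights |
| $\Omega$ | stabilizer of $C_1$ in $W\ltimes P$ |
| $\rho_{\mathbf k}=\frac12\sum_{\alpha\in\Delta^+}k_\alpha\alpha$ | the weight with $(\rho_{\mathbf k},\alpha_i^\vee)=k_{\alpha_i}$ |
| $\mathcal Z_{\mathbf k}$ | the zonotope $\sum_{\alpha\in\Delta^+}[-\frac12k_\alpha\alpha,\frac12k_\alpha\alpha]$ |
| $h_K(\xi)=\max_{x\in K}(x,\xi)$ | support function of a polytope $K$ |
| $U_X$ | linear span of a set of roots $X$ |
| $\mathrm{vol}(X)$ | the index of $\mathbb ZX$ in $Q\cap U_X$ |

An *affine root* is a function $a=\beta^\vee+m$ on $V$, with $\beta\in\Delta$ and $m\in\mathbb Z$. Its reflection is $s_a(x)=x-a(x)\beta$. It is *positive* if it is positive on $C_1$, that is, if $m\ge\varepsilon(\beta)$. It is *simple* if in addition it vanishes on a wall of $C_1$. We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement.

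## §1 Weights, alcoves and Bruhat polytopes

We use the following classical result, which is recalled in [CMP, §1].

**Proposition A** [IM, §1]. *The set $\mathcal M$ is a system of representatives for $P/Q$. The group $\Omega$ permutes the positive affine roots and acts simply transitively on $\mathcal M$.*

Let $\lambda\in P$. Each of the alcoves $\lambda+C_1$ and $\lambda-C_1$ lies in a single chamber. We call these chambers $v_\lambda C_\infty$ and $u_\lambda C_\infty$ respectively. Both contain $\lambda$ in their closure, and
$$v_\lambda\Delta^+=\{\beta\in\Delta\mid(\lambda,\beta^\vee)\ge\varepsilon(\beta)\},\qquad u_\lambda\Delta^+=\{\beta\in\Delta\mid(\lambda,\beta^\vee)\ge\varepsilon(-\beta)\}.\tag{1.1}$$
The first equality shows that $v_\lambda$ is the element of the Introduction; compare [CMP, Proposition 1.5]. To prove that $v_\lambda=v$, it suffices to check $(\lambda,\beta^\vee)\ge\varepsilon(\beta)$ for $\beta\in v\Pi$.

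**Definition.** A *descent* is a step $x\mapsto s_ax$, where $a$ is a positive affine root and $a(x)<0$. For $\lambda\in P$, let $I_\lambda$ be the set of weights reached from $\lambda$ by finitely many descents, including $\lambda$ itself. The *Bruhat polytope* of $\lambda$ is the convex hull $\mathcal B_\lambda$ of $I_\lambda$. We write $h_\lambda$ for its support function.

The set $I_\lambda$ is the lower Bruhat interval of $\lambda$, and part (2) of the next lemma is the usual lifting property [BB, §2.2]. We fix a point $p\in C_1$.

**Lemma 1.1.**

1. *The set $I_\lambda$ is a finite subset of $\lambda+Q$ and contains the element of $\mathcal M$ congruent to $\lambda$. The weight $\lambda$ is the unique point of $\mathcal B_\lambda$ farthest from $p$.*
2. *If $a$ is simple, $a(\lambda)<0$ and $\mu=s_a\lambda$, then $I_\lambda=I_\mu\cup s_aI_\mu$.*

*Proof.* (1) A descent preserves the class modulo $Q$ and strictly decreases the distance to $p$. A weight admits no descent exactly when it lies in $\overline C_1$. All the assertions follow.

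(2) Put $s=s_a$. This reflection permutes the positive affine roots other than $a$. So if $\nu\mapsto\nu'$ is a descent across $b\ne a$, then $s\nu\mapsto s\nu'$ is a descent too. Hence the $s$-stable set $I_\mu\cup sI_\mu$ is closed under descents. It contains $\lambda$, so it contains $I_\lambda$.

Conversely, $I_\mu\subset I_\lambda$ because $\lambda\mapsto\mu$ is a descent. The property $s\nu\in I_\lambda$ holds for $\nu=\mu$, and we check that it persists along a descent $\nu\mapsto\nu'$ in $I_\mu$. For a descent across $b\ne a$ this follows from the remark above. For a descent across $a$ we have $s\nu'=\nu\in I_\lambda$. ∎

**Lemma 1.2.** *Let $a=\beta^\vee+m$ be a positive affine root, $x\in\mathcal B_\lambda$ and $\xi\in V$.*

1. *If $(\beta,\xi)\ge0$, then $(s_ax,\xi)\le h_\lambda(\xi)$.*
2. *If $a(x)<0$, then $s_ax\in\mathcal B_\lambda$.*
3. *If $(\beta,\xi)>0$ and $(x,\xi)=h_\lambda(\xi)$, then $a(x)\ge0$.*

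*Proof.* We use the identity $(s_ax,\xi)=(x,\xi)-a(x)(\beta,\xi)$.

For (1), convexity allows us to assume $x\in I_\lambda$. If $a(x)<0$, then $s_ax\in I_\lambda$. If $a(x)\ge0$, then $(s_ax,\xi)\le(x,\xi)$.

For (2), we need $(s_ax,\xi)\le h_\lambda(\xi)$ for every $\xi$. This is (1) when $(\beta,\xi)\ge0$, and otherwise $(s_ax,\xi)\le(x,\xi)$.

Part (3) follows from (1) and the identity. ∎

**Proposition 1.3.** *The function $h_\lambda$ is linear on each closed chamber.*

*Proof.* We use induction on $|I_\lambda|$. If $\lambda\in\mathcal M$, then $\mathcal B_\lambda$ is a point. Otherwise some simple affine root $a=\beta^\vee+m$ is negative at $\lambda$. Put $\mu=s_a\lambda$. By Lemma 1.1(2), $\mathcal B_\lambda$ is the convex hull of $\mathcal B_\mu\cup s_a\mathcal B_\mu$. Lemma 1.2(1), applied to $\mu$, and the $s_a$-stability of $\mathcal B_\lambda$ give
$$h_\lambda(\xi)=h_\mu(\xi)\ \text{ if }(\beta,\xi)\ge0,\qquad h_\lambda(s_\beta\xi)=h_\lambda(\xi)+m(\beta,\xi)\ \text{ for all }\xi.\tag{1.2}$$
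The first formula proves the claim for the chambers on one side of $\beta^\perp$. The second transports it to the other side. ∎

**Definition.** For $\lambda,\mu\in P$ we write $\mu\preceq\lambda$ if $\mu\in\mathcal B_\lambda\cap(\lambda+Q)$.

By Lemma 1.2(2), $\mu\preceq\lambda$ implies $\mathcal B_\mu\subset\mathcal B_\lambda$. So the relation is transitive, and by Lemma 1.1(1) it is antisymmetric. Each weight has finitely many predecessors. The least element of each class modulo $Q$ is its representative in $\mathcal M$.

**Proposition 1.4.** *Let $\lambda,\mu\in P$. If $(\mu,\xi)\le h_\lambda(\xi)$ for all $\xi\in u_\mu\overline C_\infty$, then $\mu\in\mathcal B_\lambda$.*

*Proof.* Put $g(\xi)=h_\lambda(\xi)-(\mu,\xi)$. We must show that $g\ge0$ on $V$.

Suppose $\xi\notin u_\mu\overline C_\infty$, and choose $\gamma\in-u_\mu\Pi$ with $(\gamma,\xi)>0$. Lemma 1.2(1), applied to $a=\gamma^\vee+\varepsilon(\gamma)$, gives $h_\lambda(s_\gamma\xi)\le h_\lambda(\xi)+\varepsilon(\gamma)(\gamma,\xi)$. By (1.1) we have $(\mu,\gamma^\vee)\le-\varepsilon(\gamma)$. Therefore
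$$g(s_\gamma\xi)-g(\xi)\le\bigl(\varepsilon(\gamma)+(\mu,\gamma^\vee)\bigr)(\gamma,\xi)\le0 .$$
Finitely many such reflections bring $\xi$ into $u_\mu\overline C_\infty$, where $g\ge0$. Hence $g(\xi)\ge0$. ∎

## §2 Stabilization and positivity

Throughout this section $\mathbf k$ is good. We have
$$h_{\mathcal Z_{\mathbf k}}(\xi)=\tfrac12\sum_{\alpha\in\Delta^+}k_\alpha|(\alpha,\xi)|=(w\rho_{\mathbf k},\xi)\qquad\text{for }\xi\in w\overline C_\infty .$$
So the face of $\mathcal Z_{\mathbf k}$ on which $\xi$ is maximal is the convex hull of the points $w\rho_{\mathbf k}$ with $\xi\in w\overline C_\infty$.

**Lemma 2.1.** *Let $\gamma=\sum_i n_i\alpha_i\in\Delta^+$.*

1. *We have $(\rho_{\mathbf k},\gamma^\vee)\ge k_\gamma$.*
2. *If $k_\gamma\ge1$ and some $n_i\ge2$, then $(\rho_{\mathbf k},\gamma^\vee)\ge k_\gamma+1$.*

*Proof.* Write $\gamma^\vee=\sum_i c_i\alpha_i^\vee$, so that $(\rho_{\mathbf k},\gamma^\vee)=\sum_i c_ik_{\alpha_i}$. The support of $\gamma$ contains a simple root of the same length as $\gamma$. This proves (1). It also proves (2) when all values of $\mathbf k$ are positive, because $\sum_i c_i\ge2$ for a nonsimple root.

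Since $\mathbf k$ is good, the remaining case is $k_l=0<k_s$ with $\gamma$ short. Then $(\rho_{\mathbf k},\gamma^\vee)=k_sN$, where $N$ is the sum of the $n_i$ over the short simple roots. The short positive roots with $N=1$ are the short simple roots and the following ones:

- $\alpha_i+\dots+\alpha_n$ in type $B_n$;
- $\alpha_{n-1}+\alpha_n$ in type $C_n$;
- $\alpha_2+\alpha_3$ and $\alpha_1+\alpha_2+\alpha_3$ in type $F_4$;
- $\alpha_1+\alpha_2$ in type $G_2$.

None of them has a coefficient greater than $1$. So $N\ge2$, and $k_sN\ge k_s+1$. ∎

A weight is *stable* if no move starts from it. The next lemma is in [GHMP]; we include the short proof.

**Lemma 2.2.** *The stable weights are the weights $\eta_{\mathbf k}(\nu)=\nu+v_\nu\rho_{\mathbf k}$, $\nu\in P$.*

*Proof.* By (1.1), a weight $\mu$ is stable and satisfies $v_\mu=v$ if and only if
$$(\mu,\beta^\vee)\ge k_\beta+\varepsilon(\beta)\qquad\text{for all }\beta\in v\Delta^+ .$$
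If this holds, then $\nu=\mu-v\rho_{\mathbf k}$ satisfies $(\nu,\beta^\vee)\ge\varepsilon(\beta)$ for $\beta\in v\Pi$. So $v_\nu=v$ and $\mu=\eta_{\mathbf k}(\nu)$. Conversely, (1.1) and Lemma 2.1(1) show that $\eta_{\mathbf k}(\nu)$ satisfies the displayed inequalities with $v=v_\nu$. ∎

Define
$$\mathcal K_\lambda(\mathbf k)=(\mathcal B_\lambda+\mathcal Z_{\mathbf k})\cap(\lambda+\rho_{\mathbf k}+Q).$$
By Proposition 1.3, the polytope $\mathcal B_\lambda+\mathcal Z_{\mathbf k}$ is defined by the finitely many inequalities
$$(x,\xi)\le h_\lambda(\xi)+h_{\mathcal Z_{\mathbf k}}(\xi),\qquad\xi\in\Xi.\tag{2.1}$$
Its vertices lie in $\lambda+\rho_{\mathbf k}+Q$. So for $x$ in this class, the two sides of (2.1) differ by an integer.

**Proposition 2.3.** *If two weights are joined by a move and one of them lies in $\mathcal K_\lambda(\mathbf k)$, then so does the other.*

*Proof.* Suppose that $\mu\in\mathcal K_\lambda(\mathbf k)$ and $\mu+\beta\notin\mathcal K_\lambda(\mathbf k)$ are joined by a move, in either direction, where $\beta\in\Delta$. Put $k=k_\beta$ and $\varepsilon=\varepsilon(\beta)$. For both signs of $\beta$, the definition of a move gives $k\ge1$ and
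$$(\mu,\beta^\vee)\le k-1-\varepsilon .$$

Let $y=\mu+t\beta$, with $0\le t<1$, be the last point of the segment $[\mu,\mu+\beta]$ in $\mathcal B_\lambda+\mathcal Z_{\mathbf k}$. Then
$$(y,\beta^\vee)\le k-1-\varepsilon+2t.\tag{2.2}$$
There is $\xi\in W\omega_j^\vee$, for some $j$, such that (2.1) is an equality at $y$ and $d=(\beta,\xi)$ is a positive integer.

Write $y=b+z$ with $b\in\mathcal B_\lambda$ and $z\in\mathcal Z_{\mathbf k}$. Both summands maximize $\xi$ on their polytopes. Lemma 1.2(3), with $a=\beta^\vee+\varepsilon$, gives
$$(b,\beta^\vee)\ge-\varepsilon .$$
The point $z$ is a convex combination of points $w\rho_{\mathbf k}$ with $w\omega_j^\vee=\xi$. For each such $w$, the coefficient of $\alpha_j$ in the root $w^{-1}\beta$ is $d$. By Lemma 2.1 we have $(z,\beta^\vee)\ge k$, and $(z,\beta^\vee)\ge k+1$ if $d\ge2$.

If $d\ge2$, we obtain $(y,\beta^\vee)\ge k+1-\varepsilon$. This contradicts (2.2), since $t<1$.

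If $d=1$, then $t$ is the difference between the two sides of (2.1) at $x=\mu$. It is therefore an integer, so $t=0$. Now $(y,\beta^\vee)\ge k-\varepsilon$ contradicts (2.2). ∎

**Theorem 2.4.** *Every sequence of moves is finite. If a sequence of moves leads from $\mu$ to $\eta_{\mathbf k}(\nu)$, then for every $\lambda\in P$*
$$\mu\in\mathcal K_\lambda(\mathbf k)\iff\nu\preceq\lambda.\tag{2.3}$$
*In particular $\nu$ is determined by $\mu$, and*
$$|\mathcal K_\lambda(\mathbf k)|=\sum_{\nu\preceq\lambda}L_\nu(\mathbf k).\tag{2.4}$$

*Proof.* The weight $\mu$ lies in the finite set $\mathcal K_{\mu-\rho_{\mathbf k}}(\mathbf k)$. By Proposition 2.3, every sequence of moves from $\mu$ stays in this set. Each move adds a positive root, so the sequence is finite.

By the same proposition, it suffices to prove (2.3) for $\mu=\eta_{\mathbf k}(\nu)$. If $\nu\preceq\lambda$, then clearly $\nu+v_\nu\rho_{\mathbf k}\in\mathcal K_\lambda(\mathbf k)$.

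Conversely, assume $\nu+v_\nu\rho_{\mathbf k}\in\mathcal K_\lambda(\mathbf k)$. Then $\nu\in\lambda+Q$. The chambers $v_\nu C_\infty$ and $u_\nu C_\infty$ both contain $\nu$ in their closure, so they are joined by a gallery crossing only walls through $\nu$. Consider two consecutive chambers $wC_\infty$ and $w'C_\infty$ of this gallery, and let $\alpha\in\Delta^+$ define their common wall. The weights $\nu+w\rho_{\mathbf k}$ and $\nu+w'\rho_{\mathbf k}$ differ by $\pm k_\alpha\alpha$, and $\alpha^\vee$ takes the values $-k_\alpha$ and $k_\alpha$ on them. So they are joined by $k_\alpha$ moves in the direction $\alpha$.

Proposition 2.3 now gives $\nu+u_\nu\rho_{\mathbf k}\in\mathcal K_\lambda(\mathbf k)$. For $\xi\in u_\nu\overline C_\infty$ we have $h_{\mathcal Z_{\mathbf k}}(\xi)=(u_\nu\rho_{\mathbf k},\xi)$, and hence $(\nu,\xi)\le h_\lambda(\xi)$. Proposition 1.4 yields $\nu\preceq\lambda$.

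Thus $\nu$ is the least $\lambda$ with $\mu\in\mathcal K_\lambda(\mathbf k)$, and (2.4) follows. ∎

*Remark.* That $\nu$ is determined by $\mu$ is the confluence theorem of [GHMP]. The additional information is the characterization (2.3).

Solving (2.4) for $L_\lambda$ produces an alternating sum. The next theorem removes the signs.

**Theorem 2.5.** *Let $U$ be a subspace spanned by roots, and let $\nu\in P$. The set*
$$E=\{\lambda\in\nu+Q\mid\mathcal B_\lambda\cap(\nu+U)\ne\emptyset\}$$
*has a least element $\lambda_0$, and $E=\{\lambda\mid\lambda_0\preceq\lambda\}$.*

*Proof.* Put $g_\lambda(\xi)=h_\lambda(\xi)-(\nu,\xi)$. Projecting along $U$, we see that $\lambda\in E$ if and only if $g_\lambda\ge0$ on $U^\perp$. The space $U^\perp$ is an intersection of reflecting hyperplanes, so it is a union of closed faces of chambers. Let $\mathcal F$ be the set of these faces, including $\{0\}$. For $\sigma\in\mathcal F$ put
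$$E_\sigma=\{\lambda\in\nu+Q\mid g_\lambda\ge0\text{ on }\sigma\}.$$
Thus $E\subset E_\sigma$ for all $\sigma$.

We first show that each $E_\sigma$ has the form $\{\lambda\mid\ell_\sigma\preceq\lambda\}$ for some weight $\ell_\sigma$. Let $\sigma$ be generated by the vectors $w\omega_j^\vee$, $j\in J$. Let $\omega\in\mathcal M$ be congruent to $\nu$, so that $h_\lambda(\xi)\ge(\omega,\xi)$ for all $\lambda\in\nu+Q$ and all $\xi$. Put
$$\nu'=\nu-M\sum_{i\notin J}w\alpha_i ,$$
where the integer $M$ is so large that $(\nu'-\omega,w\omega_i^\vee)\le0$ for all $i\notin J$. Choose a constant parameter $\mathbf k=k\ge1$ with $k\ge(\nu'-\omega,\xi)$ for all $\xi\in\Xi$. Put $\mu=\nu'+w\rho_{\mathbf k}$.

For $\lambda\in\nu+Q$, the inequality (2.1) at $x=\mu$ reads
$$(\nu',\xi)\le h_\lambda(\xi)+k\sum_{\beta\in w\Delta^+}\max\bigl(0,-(\beta,\xi)\bigr).$$
There are three cases.

- If $\xi\notin w\overline C_\infty$, the sum is at least $1$, and the inequality holds by the choice of $k$.
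- If $\xi=w\omega_i^\vee$ with $i\notin J$, it holds by the choice of $M$.
- If $\xi=w\omega_j^\vee$ with $j\in J$, it says that $g_\lambda(\xi)\ge0$.

Since $g_\lambda$ is linear on $\sigma$, we conclude that $E_\sigma=\{\lambda\mid\mu\in\mathcal K_\lambda(\mathbf k)\}$. By (2.3), this set has the required form.

Next we prove the following instance of the Brianchon–Gram relation, in which $r=\dim U^\perp$:
$$[\lambda\in E]=\sum_{\sigma\in\mathcal F}(-1)^{r-\dim\sigma}\,[\lambda\in E_\sigma].\tag{2.5}$$
We use the Euler characteristic with compact supports. It is additive, and it equals $(-1)^m$ on a nonempty relatively open convex polyhedral set of dimension $m$.

The set $O=\{\xi\in U^\perp\mid g_\lambda(\xi)<0\}$ is open in $U^\perp$, convex and polyhedral. It is empty exactly when $\lambda\in E$. It meets the relative interior of $\sigma$ exactly when $\lambda\notin E_\sigma$, and the intersection is then relatively open and convex of dimension $\dim\sigma$. Therefore
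$$(-1)^r[\lambda\notin E]=\sum_\sigma(-1)^{\dim\sigma}[\lambda\notin E_\sigma].$$
Subtracting this from $(-1)^r=\sum_\sigma(-1)^{\dim\sigma}$ gives (2.5).

Finally, put $m(\kappa)=\sum_{\sigma:\,\ell_\sigma=\kappa}(-1)^{r-\dim\sigma}$. Then (2.5) says
$$[\lambda\in E]=\sum_{\kappa\preceq\lambda}m(\kappa).$$
The set $E$ contains $\nu$, so it has a minimal element $\lambda_0$. By induction along the order, $m(\kappa)=0$ for all $\kappa\prec\lambda_0$. Hence $m(\lambda_0)=1$, and $\lambda_0=\ell_\sigma$ for some $\sigma$. It follows that
$$E\subset E_\sigma=\{\lambda\mid\lambda_0\preceq\lambda\}.$$
The opposite inclusion holds because $\mathcal B_\lambda$ increases with $\lambda$. ∎

We also need the extension, due to Hopkins and Postnikov, of Stanley's formula [St] for lattice zonotopes.

**Lemma B** [HP]. *Let $\Lambda$ be a lattice in a real vector space and $K$ a polytope. Let $v_1,\dots,v_r\in\Lambda$ and $m_1,\dots,m_r\in\mathbb N$. Then*
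$$\Bigl|\Bigl(K+\sum_i[0,m_iv_i]\Bigr)\cap\Lambda\Bigr|=\sum_X c(K,U_X)\,\mathrm{vol}(X)\prod_{i\in X}m_i .$$
*Here $X$ runs over the subsets of $\{1,\dots,r\}$ indexing linearly independent vectors, and $U_X$ is their span. The number $\mathrm{vol}(X)$ is the index in $\Lambda\cap U_X$ of the group they generate. Finally, $c(K,U)$ is the number of affine subspaces $x+U$, $x\in\Lambda$, which meet $K$.*

*Proof.* We use induction on $r$. The case $r=0$ is clear, and a zero vector may be omitted. Write $v_r=gv$ with $v$ primitive and $g\ge1$. Let $\pi$ be the projection along $v$, and put $K'=K+\sum_{i<r}[0,m_iv_i]$.

On each lattice line parallel to $v$ which meets $K'$, adding $[0,m_rv_r]$ creates exactly $gm_r$ new lattice points. So the left side equals
$$|K'\cap\Lambda|+gm_r\,|\pi K'\cap\pi\Lambda| .$$
Apply the induction hypothesis to both terms. The first gives the sets $X$ without $r$. The second gives the sets containing $r$, because $\mathrm{vol}(X\cup\{r\})$ is $g$ times the corresponding index in $\pi\Lambda$. ∎

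**Definition.** For $\lambda\in P$ and a subspace $U$ spanned by roots, $n_\lambda(U)$ is the number of affine subspaces $\nu+U$, $\nu\in\lambda+Q$, which meet $\mathcal B_\lambda$ and meet no $\mathcal B_\mu$ with $\mu\prec\lambda$.

These numbers are finite and do not involve $\mathbf k$.

**Theorem 2.6.** *For every irreducible root system, every $\lambda\in P$ and every good $\mathbf k$,*
$$L_\lambda(\mathbf k)=\sum_X n_\lambda(U_X)\,\mathrm{vol}(X)\prod_{\alpha\in X}k_\alpha ,$$
*where $X$ runs over the linearly independent subsets of $\Delta^+$. In particular, $L_\lambda$ is a polynomial in $\mathbf k$ with nonnegative integer coefficients.*

*Proof.* Denote the right side by $R_\lambda(\mathbf k)$. We have $\mathcal Z_{\mathbf k}=-\rho_{\mathbf k}+\sum_{\alpha\in\Delta^+}[0,k_\alpha\alpha]$ and $2\rho_{\mathbf k}\in Q$. Therefore
$$|\mathcal K_\lambda(\mathbf k)|=\Bigl|\Bigl(\mathcal B_\lambda-\lambda+\sum_{\alpha\in\Delta^+}[0,k_\alpha\alpha]\Bigr)\cap Q\Bigr| .$$
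Apply Lemma B. The number $c(\mathcal B_\lambda-\lambda,U)$ counts the subspaces $\nu+U$, $\nu\in\lambda+Q$, which meet $\mathcal B_\lambda$. By Theorem 2.5, each of them is counted by $n_\mu(U)$ for exactly one $\mu\preceq\lambda$. Conversely, every subspace counted by such an $n_\mu(U)$ meets $\mathcal B_\lambda$. Hence
$$|\mathcal K_\lambda(\mathbf k)|=\sum_{\mu\preceq\lambda}R_\mu(\mathbf k).$$
Comparing with (2.4), we get $L_\lambda=R_\lambda$ by induction along the order. ∎

*Remark.* We have $n_\lambda(0)=1$ and $n_\lambda(V)=[\lambda\in\mathcal M]$. So every $L_\lambda$ has constant term $1$, and it has degree $n$ exactly when $\lambda\in\mathcal M$.

## §3 The center and the closed formula

A symmetry of the firing graph under a copy of $P/Q$ was found in [GHMP]. In terms of the polynomials it takes the following form.

**Proposition 3.1.** *We have $L_{\psi\lambda}=L_\lambda$ for all $\psi\in\Omega$ and $\lambda\in P$.*

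*Proof.* By Proposition A, $\psi$ carries descents to descents, so $\psi\mathcal B_\lambda=\mathcal B_{\psi\lambda}$ and $\psi$ preserves the order. The linear part of $\psi$ lies in $W$ and fixes $\mathcal Z_{\mathbf k}$. So $\psi\mathcal K_\lambda(\mathbf k)=\mathcal K_{\psi\lambda}(\mathbf k)$, and (2.4) gives the claim. ∎

*Remark.* Let $\widetilde Z\subset P$ be the set of lattice points of the simplex of [CMP, §1], taken for the Lie algebra with root system $\Delta^\vee$. The group which acts on it there is the conjugate of $\Omega$ by $-1$. By [CMP, Proposition 1.4], for $z\in\widetilde Z$ the polynomial $L_{-z}$ therefore depends only on the $ad$-nilpotent ideal attached to $z$.

Let $U$ be spanned by roots. We say that $\nu\in P$ is *$U$-minuscule* if $(\nu,\alpha^\vee)\in\{0,1\}$ for all $\alpha\in\Delta^+\cap U$. The formula considered in [HP] is $L_\lambda=L^0_\lambda$, where
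$$L^0_\lambda(\mathbf k)=\sum_X[\lambda\text{ is }U_X\text{-minuscule}]\ \mathrm{vol}(X)\prod_{\alpha\in X}k_\alpha .$$

**Lemma 3.2.** *Each coset of $Q\cap U$ in $P$ contains exactly one $U$-minuscule weight $\nu$, and $\nu\preceq\mu$ for every $\mu$ in the coset.*

*Proof.* The subsystem $\Delta\cap U$ is parabolic, so its root lattice is $Q\cap U$. A coset of this lattice is an orbit of the affine Weyl group of $\Delta\cap U$. It therefore meets the region $\{x\mid 0\le(x,\alpha^\vee)\le1\ \forall\,\alpha\in\Delta^+\cap U\}$ in exactly one point $\nu$. Starting from $\mu$, apply descents across affine roots $\beta^\vee+m$ with $\beta\in U$ as long as possible. The process stops in this region, hence at $\nu$. ∎

For a function $f$ on the subsets of $\{1,\dots,N\}$ with $f(\emptyset)=0$, let $B(f)$ be the set of $x\in\mathbb R^N$ such that $\sum_{i\in S}x_i\le f(S)$ for all $S$, with equality for $S=\{1,\dots,N\}$.

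**Proposition C** [Ed]. *If $f$ and $g$ are integer-valued and submodular, and $B(f)\cap B(g)$ is nonempty, then $B(f)\cap B(g)$ contains a point of $\mathbb Z^N$.*

**Proposition 3.3.** *Suppose that $\Delta$ has type $A$ or $B$. If $\nu$ is $U$-minuscule, $\lambda\in\nu+Q$, and $\mathcal B_\lambda$ meets $\nu+U$, then $\nu\preceq\lambda$.*

*Proof.* In type $A_{N-1}$, take $V=\{x\in\mathbb R^N\mid\sum_i x_i=0\}$ and $Q=V\cap\mathbb Z^N$. Put
$$f(S)=\max\Bigl\{\sum_{i\in S}x_i\ \Big|\ x\in\mathcal B_\lambda-\nu\Bigr\}.$$
This function is integer-valued. By Proposition 1.3 we have $\mathcal B_\lambda-\nu=B(f)$. Moreover $f$ is submodular: the support function is subadditive, and it is additive on the indicator vectors of $S\cap T$ and $S\cup T$, which lie in a common closed chamber.

There is a partition $S_1,\dots,S_m$ of $\{1,\dots,N\}$ such that $U$ is defined by the equations $\sum_{i\in S_j}x_i=0$. For $M\in\mathbb N$, the function
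$$g(S)=M\cdot|\{j\mid\emptyset\ne S\cap S_j\ne S_j\}|$$
is submodular. The polytope $B(g)$ lies in $U$, and for large $M$ it contains any given point of $U$. By Proposition C, $\mathcal B_\lambda$ contains a point $\mu$ of $\nu+(Q\cap U)$. Lemma 3.2 gives $\nu\preceq\mu\preceq\lambda$.

In type $B_n$, take $V=\mathbb R^n$ and $\Delta=\{\pm e_i\pm e_j,\pm e_i\}$. We use primes for the objects of type $A_{2n-1}$. Define $\iota:V\to V'$ by
$$\iota(x)=(x_1,\dots,x_n,-x_n,\dots,-x_1).$$
Then $\iota P\subset P'$, $\iota Q\subset Q'$ and $(\iota x,\iota\xi)=2(x,\xi)$.

Composition with $\iota$ maps the affine roots of $A_{2n-1}$ onto those of $B_n$ and preserves positivity. Over an affine root $a=\beta^\vee+m$ there lie either one affine root or two orthogonal ones, and they are simple if $a$ is. The sum of their linear parts is $\iota\beta$, and the product of their reflections acts on $\iota V$ as $s_a$. In particular $\iota I_\lambda\subset I'_{\iota\lambda}$.

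We claim that
$$h'_{\iota\lambda}(\iota\xi)=2h_\lambda(\xi)\qquad\text{for all }\xi\in V.$$
This is clear for $\lambda\in\mathcal M$, since then $\iota\lambda\in\mathcal M'$. Otherwise choose a simple $a=\beta^\vee+m$ with $a(\lambda)<0$, and assume the claim for $s_a\lambda$. Apply (1.2) to $a$, and also to each affine root over $a$. The first formula of (1.2) gives the claim when $(\beta,\xi)\ge0$. The second shows that passing from $\xi$ to $s_\beta\xi$ adds $2m(\beta,\xi)$ to both sides. The claim follows by induction. Consequently, $x\in\mathcal B_\lambda$ if and only if $\iota x\in\mathcal B'_{\iota\lambda}$.

Let $U'$ be spanned by the roots of $A_{2n-1}$ lying over roots of $\Delta\cap U$. Then $\iota U\subset U'$. Every root in $U'$ restricts to the coroot of a root in $U$, so $\iota\nu$ is $U'$-minuscule. Since $\iota\nu+U'$ meets $\mathcal B'_{\iota\lambda}$, the type $A$ case gives $\iota\nu\in\mathcal B'_{\iota\lambda}$. Hence $\nu\in\mathcal B_\lambda$. ∎

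**Theorem 3.4.** *The equality $L_\lambda=L^0_\lambda$ holds for all $\lambda\in P$ if and only if $\Delta$ has type $A$ or $B$.*

*Proof.* In types $A$ and $B$, Proposition 3.3 shows that the least element in Theorem 2.5 is the $U$-minuscule weight of $\nu+(Q\cap U)$. So $n_\lambda(U)=[\lambda\text{ is }U\text{-minuscule}]$, and Theorem 2.6 gives $L_\lambda=L_\lambda^0$.

For the converse, let $\vartheta=\sum_i m_i\alpha_i$ be the highest short root, which is the highest root in the simply laced case. The affine root $1-\vartheta^\vee$ is simple, and its reflection maps $\vartheta$ to $0$. By Lemma 1.1(2), $\mathcal B_\vartheta$ is the segment $[0,\vartheta]$, and $0$ is the only weight below $\vartheta$.

If $\vartheta$ is $U$-minuscule, then $\vartheta\notin U$. So $\vartheta+U$ does not contain $0$, and $n_\vartheta(U)\ge1$. Thus each term of $L_\vartheta$ is at least the corresponding term of $L^0_\vartheta$.

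If $U$ is spanned by $\Pi\setminus\{\alpha_j\}$, the subspaces counted by $n_\vartheta(U)$ are the hyperplanes $(x,\omega_j^\vee)=1,\dots,m_j$. So $n_\vartheta(U)=m_j$. Outside types $A$ and $B$ some $m_j$ is at least $2$ (recall that $C_2=B_2$ and $D_3=A_3$). Hence $L_\vartheta\ne L^0_\vartheta$. ∎

As an example, suppose that $\Delta$ has rank two. For $\gamma\in\Delta^+$, the number $n_\vartheta(\mathbb R\gamma)$ is the absolute value of the determinant of $\gamma$ and $\vartheta$ in the basis $\Pi$. This gives Table I. The discrepancy in type $G_2$ comes from the line $\alpha_1+\mathbb R\alpha_2$, which meets $[0,\vartheta]$ only at its midpoint.

**Table I**

| $\Delta$ | $L_\vartheta$ | $L^0_\vartheta$ |
|---|---|---|
| $A_2$ | $1+2k$ | $1+2k$ |
| $B_2$ | $1+k_s+2k_l$ | $1+k_s+2k_l$ |
| $G_2$ | $1+2k_s+4k_l$ | $1+2k_s+3k_l$ |
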